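\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}[1]{{\boldsymbol{#1}}}
\newcommand{\cl}[1]{{\mathsf{#1}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sm}{\setminus}
\newcommand{\Rig}{\Rightarrow}
\newcommand{\Om}{{\boldsymbol{\Omega}}}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Up}{Up}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}
\title[Epimorphisms, width and the disjunction property]{Epimorphisms, width and the\\ disjunction property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Epimorphism, Beth definability, Brouwerian algebra, Heyting algebra, intermediate logic, disjunction property.}

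\begin{abstract}
We prove that the infinite Beth definability property characterizes positive intuitionistic logic among its consistent axiomatic extensions with the disjunction property, and also among those that are sound for the finite frames of width at most three. In algebraic terms, let $\cl{V}$ be a proper variety of Brouwerian algebras that contains the finite algebras of width at most three, or that satisfies no new implicational identity. Then $\cl{V}$ has a non-surjective epimorphism, whose domain may always be taken to be the same denumerable chain. It follows that an intermediate logic with the infinite Beth property is contained in the logic of weak excluded middle, provided that it has the disjunction property or is sound for the frames just mentioned. This conclusion cannot be replaced by equality with intuitionistic logic, as we show that the Kreisel--Putnam logic has the infinite Beth property.
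\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Characterizations of intuitionistic propositional logic often take the form
\[
\textup{no proper consistent extension has both property $P$ and property $Q$,}
\]
where $P$ is the \emph{disjunction property}: a disjunction is provable only if one of its disjuncts is. {\L}ukasiewicz \cite{Luk52} conjectured that $P$ alone would suffice. Kreisel and Putnam \cite{KP57} refuted this, and Gabbay and de Jongh \cite{GdJ74} found counterexamples with negation-free axioms. Here we take $Q$ to be Beth's principle that implicit definitions can be made explicit.

That principle has several propositional versions. The \emph{finite} Beth property distinguishes nothing, because it holds in all intermediate logics and in all \emph{positive logics}, i.e., axiomatic extensions of the $\wedge,\vee,\to$ fragment of intuitionistic logic (Kreisel \cite{Kre60}). The \emph{projective} Beth property, like Craig interpolation, holds in only finitely many of these logics, and Maksimova has listed them \cite{Mak77,Mak03,GM05}.

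Between the two lies the \emph{infinite} Beth property, where any number of variables may be defined at once. By a theorem of Blok and Hoogland \cite{BH06}, it amounts to the \emph{ES property} (surjectivity of all epimorphisms) for the corresponding variety of Heyting or Brouwerian algebras. Moraschini, Raftery and Wannenburg \cite{MRW20} showed that it can be formulated over the usual denumerable set of variables.

The extent of this property is less well understood. G.~Bezhanishvili, Moraschini and Raftery \cite{BMR17} proved that it holds in all varieties of finite depth, of which there is a continuum, and they found the first variety of Heyting algebras where it fails. Moraschini and Wannenburg \cite{MW20} settled the question inside the Kuznetsov--Ger\v{c}iu variety. They also showed that, for each $n\geq 2$, the variety of all Heyting algebras of width at most $n$ lacks the ES property. These counterexamples depend on a known bound on the width. A failure of the ES property need not persist in larger varieties, so they leave open whether the property can be recovered by weakening the logic.

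We show that, from width three upward, it cannot be recovered until every new positive axiom has been given up (Theorem~\ref{thm:main}):
\begin{quote}
The only variety of Brouwerian algebras that has the ES property and contains the finite algebras of width at most three is the variety of \emph{all} Brouwerian algebras.
\end{quote}
The same conclusion holds for varieties that satisfy no new implicational identity. This leads to the following characterization (Theorem~\ref{thm:positive}):
\begin{quote}
Positive intuitionistic logic is the only consistent positive logic with both the disjunction property and the infinite Beth property.
\end{quote}
For intermediate logics, the corresponding conclusion is containment in the logic $\mathbf{KC}$ of weak excluded middle (Theorems~\ref{thm:heyting} and \ref{thm:intermediate}). Theorem~\ref{thm:KP} shows that it cannot be strengthened to equality with intuitionistic logic. No Kripke completeness or finite axiomatizability is assumed anywhere.

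The proof has two independent parts. In Section~\ref{sec:weaves}, repeated use of the ES property turns three interlaced chains into spaces that contain arbitrarily large binary trees as subposets. In Section~\ref{sec:grafting}, further uses turn these subposets into p-morphic images of arbitrary shape. The use of infinite ascending towers goes back to \cite{BMR17,MW20}, and Section~\ref{sec:grafting} is modelled on Maksimova's method of building large frames from small ones by amalgamation \cite{Mak77}. The new difficulty is that the ES property supplies two homomorphisms that differ \emph{somewhere}, with no control over the place. We therefore need configurations in which every possible disagreement yields a gain, and to which the argument can then be applied again.

\section{Brouwerian Algebras}\label{sec:brouwerian}

A \emph{Brouwerian algebra} $\pr{A;\wedge,\vee,\to,1}$ is a lattice with greatest element $1$ in which $a\wedge b\leq c$ iff $a\leq b\to c$. A \emph{Heyting algebra} has, in addition, a distinguished least element $0$.

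For a subset $S$ of a poset, $\dn S$ and $\up S$ denote the downset and upset generated by $S$. A point $x$ \emph{sees} $S$ if $x\in\dn S$. We say that
\[
\textup{$S$ \emph{reaches} $S'$ if $S\subseteq\dn S'$, \quad and that $S$ \emph{avoids} $S'$ if $S\cap\dn S'=\emptyset$.}
\]
An isotone map $f$ between posets is a \emph{p-morphism} if, whenever $f(z)\leq y$, then $y=f(z')$ for some $z'\geq z$. In this case $f^{-1}[\dn S]=\dn f^{-1}[S]$ for all $S$. Replacing $z$ by a point above it will be called \emph{raising} $z$. Thus, if $f(z)$ sees $S$, we can raise $z$ so that $f(z)\in S$.

By a \emph{space} we mean an Esakia space $X$ with a greatest element $\infty$. We put $X^\circ=X\sm\{\infty\}$. A \emph{morphism} of spaces is a continuous p-morphism; it necessarily preserves $\infty$. A subset of $X^\circ$ is \emph{small} if it is clopen in $X$. The small sets are closed under $\cup$, $\cap$, set difference and $\dn$. The small downsets form a Brouwerian algebra $X^*$, ordered by reverse inclusion, where
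\[
1=\emptyset,\qquad D\wedge E=D\cup E,\qquad D\vee E=D\cap E,\qquad D\to E=\dn(E\sm D).
\]
Morphisms act on these algebras by inverse image, and this gives a dual equivalence between spaces and Brouwerian algebras. It is the pointed form of Esakia duality \cite{Esa74,BMR17}, with each non-empty clopen upset replaced by its complement. We shall use the following standard facts.

\begin{itemize}
\item[(E1)] If $x\not\leq y$, then some $D\in X^*$ contains $y$ but not $x$. Two disjoint closed upsets of a small set $T$ are contained in disjoint clopen upsets of $T$.
\item[(E2)] If $\mathcal{D}\subseteq X^*$, there is a surjective morphism $q\colon X\to Y$ such that $\{q^{-1}[D]:D\in Y^*\}$ is the subalgebra generated by $\mathcal{D}$. We call $Y$ the \emph{quotient determined by} $\mathcal{D}$.
\item[(E3)] Each $\up x$ is a closed subspace of $X$, and $(\up x)^*$ is a homomorphic image of $X^*$.
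\end{itemize}

From now on, $\cl{V}$ denotes a variety of Brouwerian algebras. A \emph{$\cl{V}$--space} is a space $X$ with $X^*\in\cl{V}$. The constructions in (E2) and (E3) produce $\cl{V}$--spaces from $\cl{V}$--spaces.

The algebra of all upsets of a poset $F$ is denoted by $\Up(F)$. A finite poset has \emph{width} at most $n$ if no principal upset contains an antichain of $n+1$ points. It has \emph{branching} at most $n$ if no point has more than $n$ upper covers. We call it \emph{narrow} if it has width at most $3$ and branching at most $2$.

A \emph{tree} is a finite poset with a least element (its \emph{root}), whose principal downsets are chains. Its maximal points are its \emph{leaves}. The algebras $\Up(F)$, with $F$ a tree, generate the variety of all Brouwerian algebras, as intuitionistic logic is complete for finite trees \cite{CZ97}.

\section{Epimorphisms}\label{sec:epis}

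A subalgebra $\alg{A}$ of $\alg{B}\in\cl{V}$ is \emph{$\cl{V}$--epic} if any two homomorphisms from $\alg{B}$ to a member of $\cl{V}$ coincide as soon as they agree on $A$. The ES property says that epic subalgebras are never proper. We need only a special case of it.

\begin{definition}
Let $\Om$ be the Brouwerian chain $1>a_0>a_1>\cdots$. We say that $\cl{V}$ has the \emph{chain ES property} if no countable member of $\cl{V}$ has a proper $\cl{V}$--epic subalgebra isomorphic to $\Om$.
\end{definition}

For $D,E\in X^*$, write $D\ll E$ if $D$ reaches $E\sm D$. Then $D\subseteq E$, and the inclusion is strict unless $D=\emptyset$. A \emph{clock} on $X$ is a sequence $T_0\ll T_1\ll\cdots$ of members of $X^*$, not all empty. Morphisms $f,g\colon Z\to X$ are \emph{synchronous} for this clock if $f^{-1}[T_n]=g^{-1}[T_n]$ for all $n$.

\begin{lemma}\label{lem:clock}
Let $\cl{V}$ have the chain ES property, and let $X$ be a $\cl{V}$--space with a clock, where $X^*$ is countable and is not a chain. Then there are a $\cl{V}$--space $Z$ and distinct synchronous morphisms $f,g\colon Z\to X$, such that $Z^*$ is generated by the sets $f^{-1}[D]$ and $g^{-1}[D]$, $D\in X^*$.
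\end{lemma}

\begin{proof}
If $n<m$, then $\dn(T_m\sm T_n)=T_m$. So, $\{\emptyset\}\cup\{T_n:n\in\omega\}$ is a subalgebra of $X^*$ isomorphic to $\Om$. It is proper, and hence not epic. Take two distinct homomorphisms from $X^*$ to a member of $\cl{V}$ that agree on it, shrink their co-domain to the subalgebra generated by their ranges, and dualize.
\end{proof}

\section{Binary Trees}\label{sec:binary}

\emph{Words} are finite binary sequences. We write $s\leq t$ if $t$ extends $s$, and $\varepsilon$ for the empty word. The tree of words of length at most $m$ is denoted by $2^{\leq m}$.

\begin{definition}\label{def:system}
For $m\leq\omega$, an \emph{$m$--system} in a space $X$ is a family of sets $D_s\in X^*$, indexed by the words of length at most $m$, such that $D_\varepsilon\neq\emptyset$ and
\begin{enumerate}
\item $D_s\subseteq D_t$ whenever $s\leq t$;
\item $D_s$ reaches $D_s\sm\bigcup_{t\in J}D_t$ whenever $J$ is a finite set of indices, none of which extends $s$.
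\end{enumerate}
\end{definition}

For finite $m$, take variables $v_s$ ($s\in 2^{\leq m}$) and define, from the leaves down,
\[
\theta_s\;=\;\Bigl((\theta_{s0}\to v_s)\wedge(\theta_{s1}\to v_s)\wedge\bigwedge_{t\,:\,s\not\leq t}v_t\Bigr)\to v_s,
\]
where the first two conjuncts are omitted if $s$ is a leaf. Put $\theta^m=\theta_\varepsilon$. Conjunctions occur only in antecedents, so $\theta^m$ is equivalent to an \emph{implicational} formula, i.e., one involving $\to$ alone. It is a variant of Zakharyaschev's subframe formula for $2^{\leq m}$ (see \cite{CZ97}). The next lemma belongs to the theory of those formulas; we include a proof because its details are needed later.

\begin{lemma}\label{lem:theta}
For a space $X$ and a finite $m$, the following are equivalent.
\begin{enumerate}
\item\label{th1} The poset $2^{\leq m}$ can be embedded into $X^\circ$.
\item\label{th2} There is an $m$--system in $X$.
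\item\label{th3} The identity $\theta^m\approx 1$ fails in $X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{th1})\,$\Rig$\,(\ref{th2}): Let $s\mapsto x_s$ be an embedding. By (E1), choose $C_t\in X^*$ containing $x_t$, but no $x_s$ with $s\not\leq t$. Working from the leaves down, put
\[
N_s=\Bigl(C_s\sm\bigcup_{t\,:\,s\not\leq t}C_t\Bigr)\cap\dn N_{s0}\cap\dn N_{s1},
\]
omitting the last two terms at the leaves. Then $x_s\in N_s$ and $\dn N_s\subseteq C_s$, so the sets $\dn N_s$ form an $m$--system.

(\ref{th2})\,$\Rig$\,(\ref{th3}): Assign $D_s$ to $v_s$. If $\theta_{si}$ takes the value $D_{si}$, then $\theta_{si}\to v_s$ takes the value $1$. By downward induction, therefore, each $\theta_s$ takes the value $\dn(D_s\sm\bigcup_{s\not\leq t}D_t)=D_s$. And $D_\varepsilon\neq\emptyset$.

(\ref{th3})\,$\Rig$\,(\ref{th1}): Fix a refuting assignment, and say that a formula \emph{fails} at the points belonging to its value. If $\theta_s$ fails at $x$, then there is a point $x_s\geq x$ at which $v_s$ fails and the antecedent of $\theta_s$ does not. Unless $s$ is a leaf, $\theta_{s0}$ and $\theta_{s1}$ then fail at $x_s$. Starting from the root, we obtain an isotone map $s\mapsto x_s$ into $X^\circ$. If $x_s\leq x_t$, then $v_t$ fails at $x_s$, whence $s\leq t$.
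\end{proof}

\begin{definition}
We call $\cl{V}$ \emph{arboreal} if it satisfies none of the identities $\theta^m\approx 1$.
\end{definition}

By Lemma~\ref{lem:theta}, no $\theta^m$ is intuitionistically valid. Thus $\cl{V}$ is arboreal if all of its implicational identities hold in every Brouwerian algebra.

\section{Weaves}\label{sec:weaves}

In this section we show that a variety with the chain ES property is arboreal if it contains the algebras of narrow posets. The configurations used consist of finitely many ascending strands, with occasional links from one strand to another. Each use of Lemma~\ref{lem:clock} will replace the strands by the ordered pairs of distinct strands.

Let $S$ be a finite set. A \emph{link} on $S$ is an ordered pair $\pr{a,b}$ of distinct elements, and $a$ is its \emph{source}. The set of all links is $S^{(2)}$. A \emph{matching} is a non-empty set of links, no two of which involve a common element. Given an integer $r\geq 1$, the \emph{$k$th block} is the interval $[2kr,2(k+1)r]$ of $\omega$. Its \emph{midpoint} is $(2k+1)r$.

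\begin{definition}\label{def:weave}
A \emph{weave} on $S$, with \emph{gap} $r$, in a space $X$ consists of matchings $M_k$ ($k\in\omega$) and non-empty small sets $N(a,t)$ ($a\in S$, $t\in\omega$), called \emph{cells}, with the following properties.
\begin{itemize}
\item[(W1)] If $u<t$, then $N(a,t)$ avoids $N(b,u)$.
\item[(W2)] Let $t\leq u$ lie in the $k$th block. If $a=b$, or if $\pr{a,b}\in M_k$ and $t<(2k+1)r\leq u$, then $N(a,t)$ reaches $N(b,u)$. Otherwise, $N(a,t)$ avoids $N(b,u)$.
\item[(W3)] The links that belong to $M_k$ for infinitely many $k$ form a symmetric relation on $S$. The resulting graph is connected and contains a cycle (of length at least $3$).
\end{itemize}
The weave is \emph{simple} if each $M_k$ is a singleton.

It has \emph{type} $\pr{\ell,m}$, where $\ell,m\geq 1$, if there are a function $\rho\colon S\to\omega$, two disjoint sequences $a_0,\dots,a_p$ and $b_0,\dots,b_q$ in $S$, with $p+q=\ell$, along each of which $\rho$ strictly increases, and infinitely many pairwise disjoint finite intervals of $\omega$, called \emph{windows}, such that the following hold.
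\begin{itemize}
\item[(W4)] Each window has the form $[t_0,t_m]$, for multiples $t_0<\dots<t_m$ of $2r$, where each $[t_j,t_{j+1}]$ contains, for every link $\pr{a_i,a_{i+1}}$ or $\pr{b_i,b_{i+1}}$, a block whose matching includes that link.
\item[(W5)] If $t,u$ lie in the same window and $\rho(a)>\rho(b)$, then $N(a,t)$ avoids $N(b,u)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:first weave}
Suppose that $\Up(F)\in\cl{V}$ for all narrow posets $F$. Then, for all $r,m\geq 1$, some $\cl{V}$--space has a simple weave on $\{0,1,2\}$ with gap $r$ and type $\pr{1,m}$.
\end{lemma}

\begin{proof}
Choose singletons $M_k$ so that all six links appear infinitely often, and so that there are infinitely many runs of $m$ consecutive occurrences of $\pr{0,1}$. Give $P=\{0,1,2\}\times\omega$ the order generated by
\[
\pr{a,t}<\pr{a,t+1}\quad\text{and}\quad\pr{a,(2k+1)r-1}<\pr{b,(2k+1)r}\ \text{ for }\pr{a,b}\in M_k.
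\]
Principal downsets of $P$ are finite, so the one-point compactification $X=P\cup\{\infty\}$ of the discrete set $P$ is a space. Its algebra consists of the finite downsets of $P$. It is therefore a directed union of copies of the algebras $\Up(\{0,1,2\}\times[0,n])$. The posets involved are narrow, so $X^*\in\cl{V}$.

Put $N(a,t)=\{\pr{a,t}\}$. For the type, use the sequences $0,1$ and $2$, with $\rho(1)=1$ and $\rho(0)=\rho(2)=0$. The windows are supplied by infinitely many non-adjacent runs of $\pr{0,1}$.
\end{proof}

For a graph $\Gamma$ on $S$, let $\Gamma^{(2)}$ be the graph on $S^{(2)}$ in which two pairs are adjacent when they agree in one coordinate and are $\Gamma$--adjacent in the other.

\begin{lemma}\label{lem:tokens}
If $\Gamma$ is connected and contains a cycle, then the same is true of $\Gamma^{(2)}$.
\end{lemma}

\begin{proof}
Let $c_0,\dots,c_{n-1}$ be a cycle, with indices taken modulo $n$. Then
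\[
\pr{c_0,c_1},\ \pr{c_0,c_2},\ \pr{c_1,c_2},\ \pr{c_1,c_3},\ \dots
\]
is a cycle of length $2n$ in $\Gamma^{(2)}$. Think of an arbitrary vertex of $\Gamma^{(2)}$ as the position of two tokens. A token that is nearest to the original cycle can be moved onto it along a shortest path, without meeting the other token. The other can then follow, after the first has stepped along the cycle if necessary. Finally, advance the token in the first coordinate until the position has the form $\pr{c_i,c_{i+1}}$.
\end{proof}

\begin{lemma}\label{lem:pairing}
Let $\cl{V}$ have the chain ES property. If some $\cl{V}$--space has a simple weave on $S$ with gap $r$ and type $\pr{\ell,m}$, then some $\cl{V}$--space has a weave on $S^{(2)}$ with gap $r$ and type $\pr{2\ell,m}$, each of whose matchings has $2(|S|-2)$ elements.
\end{lemma}

\begin{proof}
Let $X$ carry the given weave. Conditions (W1), (W2) and (W5) require each cell $N$ to avoid only finitely many cells $N_1,\dots,N_j$. Replace $N$ by
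\[
\dn N\sm(\dn N_1\cup\dots\cup\dn N_j).
\]
This set lies between $N$ and $\dn N$, so the downsets of the cells are unchanged, and all the conditions persist. The cells are now Boolean combinations of their downsets. The weave therefore descends to the quotient determined by these downsets, and we may assume that they generate $X^*$.

Put $T_t=\bigcup_{a\in S}\dn N(a,t)$. By (W1) and (W2), this defines a clock. As $N(a,t)$ was required to avoid $N(b,t)$ for $b\neq a$, our replacement ensures that
\begin{equation}\label{eq:upset}
\text{$N(a,t)$ is an upset of $T_t$.}
\end{equation}
Also, $X^*$ is countable and is not a chain. Take $f,g\colon Z\to X$ as in Lemma~\ref{lem:clock}. For $\pr{a,b}\in S^{(2)}$, define
\[
N'(\pr{a,b},t)=f^{-1}[N(a,t)]\cap g^{-1}[N(b,t)].
\]
When $M_k=\{\pr{a,b}\}$, let $M'_k$ consist of the links from $\pr{a,c}$ to $\pr{b,c}$, and from $\pr{c,a}$ to $\pr{c,b}$, for $c\notin\{a,b\}$. This is a matching of the stated size. Observe that
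\begin{equation}\label{eq:raise}
\begin{gathered}
\text{if $f(z)$ sees $N(a,t)$, then we can raise $z$ so that}\\
\text{$f(z)\in N(a,t)$ and $g(z)\in N(c,t)$ for some $c\in S$.}
\end{gathered}
\end{equation}
Indeed, first arrange that $f(z)\in N(a,t)$. By synchrony, $g(z)\in T_t$, so we can raise $z$ until $g(z)$ lies in some $N(c,t)$. Then $f(z)$ is still in $T_t$, and hence in $N(a,t)$, by (\ref{eq:upset}). The same holds with $f$ and $g$ interchanged.

Condition (W1) and the negative part of (W2) are inherited coordinatewise. Here we use the fact that the two distinct coordinates of a pair cannot both be the source of the single link in $M_k$.

For the positive part of (W2), it suffices to consider consecutive times $t,t+1$ in the $k$th block. Let $z\in N'(\pr{a,b},t)$, and suppose that (W2) requires $z$ to see $N'(\pr{a',b'},t+1)$. By symmetry, we may assume that $b$ is not the source of the link in $M_k$, so $b'=b$. Now $f(z)$ sees $N(a',t+1)$. By (\ref{eq:raise}), some $z'\geq z$ has $f(z')\in N(a',t+1)$ and $g(z')\in N(c,t+1)$ for some $c$. Then $N(b,t)$ does not avoid $N(c,t+1)$, so $c=b$, as required.

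Next we show that the new cells are eventually non-empty. As $f\neq g$, the two maps differ on a generator of $X^*$. By symmetry, suppose that $f(z)$ sees $N(a,t)$, while $g(z)$ does not. Then (\ref{eq:raise}) gives a point of $N'(\pr{a,c},t)$, with $c\neq a$. The set of pairs whose cell at time $u$ is non-empty increases with $u$, so it is eventually constant, and non-empty. If $\Gamma$ is the graph in (W3), then the links occurring in infinitely many $M'_k$ form the graph $\Gamma^{(2)}$. The constant set is therefore closed under adjacency in $\Gamma^{(2)}$. By Lemma~\ref{lem:tokens}, it is all of $S^{(2)}$, and (W3) holds. After discarding finitely many blocks and windows, and renumbering, we have a weave.

Finally, put $\rho'(\pr{a,b})=\rho(a)+\rho(b)$, and keep the remaining windows. Then (W5) is inherited. The sequence
\[
\pr{a_0,b_0},\ \pr{a_1,b_0},\ \dots,\ \pr{a_p,b_0},\ \pr{a_p,b_1},\ \dots,\ \pr{a_p,b_q}
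\]
is disjoint from the one obtained by reversing each pair. Each of the two has $\ell$ steps, along which $\rho'$ strictly increases, and together they satisfy (W4).
\end{proof}

To repeat this construction, we must make the weave simple again. We do so by shifting the strands relative to one another.

\begin{lemma}\label{lem:serial}
Suppose that $X$ has a weave on $S$ with gap $2er$ and type $\pr{\ell,m}$, whose matchings all have $e$ elements. Then $X$ has a simple weave on $S$ with gap $r$ and type $\pr{\ell,m}$.
\end{lemma}

\begin{proof}
List the links of $M_k$, and let $M'_{ek+j}$ consist of the $j$th one ($0\leq j<e$). The corresponding $e$ new blocks make up the interval $J_k=[2ekr,2e(k+1)r]$. For $c\in S$, let $\mu=(2j+1)r$ if $c$ is involved in the $j$th link of $M_k$, and let $\mu=r$ if it is involved in none. For $0\leq i\leq 2er$, put
\[
\tau_c(2ekr+i)=\begin{cases}4ekr+i&\text{if }i<\mu,\\ 4ekr+2er+i&\text{if }i\geq\mu.\end{cases}
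\]
This defines a strictly increasing map $\tau_c\colon\omega\to\omega$, which sends $J_k$ into the old $k$th block and preserves endpoints. The displayed value is at least the old midpoint exactly when $i\geq\mu$. Define $N'(c,t)=N(c,\tau_c(t))$.

Let $t,u\in J_k$ and $a\neq b$. By the old (W1) and (W2), $N'(a,t)$ reaches $N'(b,u)$ if $\pr{a,b}$ is the $j$th link of $M_k$ and $t<2ekr+(2j+1)r\leq u$. In all other cases, it avoids $N'(b,u)$. Also, if $u<t$, and either $a=b$ or no $J_k$ contains both $t$ and $u$, then $\tau_b(u)<\tau_a(t)$. The new (W1) and (W2) follow. The graph in (W3) is unchanged. For (W4) and (W5), halve the numbers $t_0,\dots,t_m$ belonging to each window.
\end{proof}

\begin{theorem}\label{thm:weaves}
If $\cl{V}$ has the chain ES property and contains $\Up(F)$ for all narrow posets $F$, then $\cl{V}$ is arboreal.
\end{theorem}

\begin{proof}
Let $S_0=\{0,1,2\}$ and $S_{d+1}=S_d^{(2)}$. By induction on $d$, for all $r,m\geq 1$, some $\cl{V}$--space has a simple weave on $S_d$ with gap $r$ and type $\pr{2^d,m}$. The base case is Lemma~\ref{lem:first weave}. For the step, start with gap $4(|S_d|-2)r$ and apply Lemmas~\ref{lem:pairing} and \ref{lem:serial}.

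Given $h$, let $n$ be the size of $2^{\leq h}$. Choose a weave of type $\pr{\ell,n^2}$, with $\ell\geq 2n$, in a $\cl{V}$--space $X$. We may assume that $p\geq n$ in Definition~\ref{def:weave}. Fix a window, subdivided as in (W4). Then $N(a_i,t_j)$ reaches $N(a_{i'},t_{j'})$ whenever $0\leq i'-i\leq j'-j$. By (W5) and (W1), it avoids $N(a_{i'},t_{j'})$ whenever $i'<i$ or $j'<j$.

Let $\lambda,\mu\colon 2^{\leq h}\to\{0,\dots,n-1\}$ enumerate the words lexicographically, with $0$ before $1$ and with $1$ before $0$, respectively. Then $s\leq s'$ iff $\lambda(s)\leq\lambda(s')$ and $\mu(s)\leq\mu(s')$. So the cell $L_s=N(a_{\lambda(s)},t_{n\mu(s)})$ reaches $L_{s'}$ if $s\leq s'$, and avoids it otherwise. Starting from the root, choose points $x_s\in L_s$ with $x_s\leq x_{s0},x_{s1}$. This embeds $2^{\leq h}$ into $X^\circ$, and Lemma~\ref{lem:theta} applies.
\end{proof}

\section{Grafting}\label{sec:grafting}

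An arboreal variety may omit the algebras of many trees, because the points lying between those of an embedded tree are uncontrolled. We now show that the chain ES property prevents this.

\begin{definition}\label{def:timed}
A \emph{timed space} is a space $X$, with $X^*$ countable, together with a clock $T_0\ll T_1\ll\cdots$ whose union is $X^\circ$. A \emph{splitting} of it is a pair $\pr{U,U'}$ of disjoint upsets of $X^\circ$, both closed in $X^\circ$, such that
\begin{equation}\label{eq:splitting}
\text{$T_n$ reaches $T_n\cap(U\cup U')$}
\end{equation}
for all sufficiently large $n$. The timed space is \emph{expansive} if it has a countable set $\Sigma$ of splittings with the following property: for any distinct synchronous morphisms $f,g\colon Z\to X$, there exist $z\in Z$ and $\pr{U,U'}\in\Sigma$ such that $f(z)\in U$ and $g(z)\in U'$.
\end{definition}

By compactness, each small subset of a timed space lies in some $T_n$.

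\begin{definition}\label{def:occurs}
A tree $F$ \emph{occurs at} $n$ in a timed space if there are an order-convex small set $C\subseteq T_{n+1}\sm T_n$ and a continuous p-morphism $\pi\colon C\to F$ such that
\begin{itemize}
\item[(O1)] $T_n$ reaches the inverse image of the root of $F$;
\item[(O2)] $C$ reaches $T_{n+1}\sm\dn C$.
\end{itemize}
\end{definition}

In this case, every tree that is a p-morphic image of $F$ also occurs at $n$.

\begin{lemma}\label{lem:occurs}
If $F$ occurs at $n$ in $X$, and $T_n\neq\emptyset$, then $\Up(F)$ belongs to the variety generated by $X^*$.
\end{lemma}

\begin{proof}
The members of $X^*$ contained in $\dn C$ form a subalgebra. As $C$ is convex, $D\mapsto D\cap C$ is a homomorphism from this subalgebra onto the algebra of clopen downsets of $C$. By (O1), $\pi$ is surjective. So $\pi^{-1}$ embeds the algebra of downsets of $F$, which is isomorphic to $\Up(F)$, into that homomorphic image.
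\end{proof}

For $k\geq 1$, let $Y_k$ be the tree consisting of a chain $c_0<\dots<c_{k-1}$ and two incomparable points above $c_{k-1}$. Let $Y'_k$ be defined likewise, with the two extra points comparable. When $k<h$, both are p-morphic images of $Y_h$.

\begin{lemma}\label{lem:seed}
If $\cl{V}$ is arboreal and $h\geq 1$, then there is an expansive timed $\cl{V}$--space in which $Y_h$ occurs at every $n$.
\end{lemma}

\begin{proof}
The conditions of Definition~\ref{def:system} are first-order statements about the elements $D_s$ of an algebra. By Lemma~\ref{lem:theta} and the compactness theorem, some $\cl{V}$--space has an $\omega$--system. Put $N_s=D_s\sm\bigcup_{s\not\leq t}D_t$. As principal upsets are compact, $D_s=\dn N_s$.

Let $d=h+2$, and call a word \emph{marked} if its length is a multiple of $d$. Let $X$ be the quotient determined by the sets $D_t$ with $t$ marked. We retain the names of these sets, and of all the sets $N_s$, for their images in $X$. For every word $s$ and every marked word $t$, we then have:
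\begin{itemize}
\item $N_s$ reaches $N_{s0}$ and $N_{s1}$, and $D_t=\dn N_t$;
\item $N_s\subseteq D_t$ if $s\leq t$, and $N_s\cap D_t=\emptyset$ otherwise.
\end{itemize}
The sets $T_n=\bigcup_{|t|=nd}D_t$ therefore form a clock. The members of $X^*$ that lie in some $T_n$ form a subalgebra containing the generators, so $X$ is a timed space.

\smallskip
\emph{Expansiveness.} For a marked word $s$, let $U_s$ be the set of points of $X^\circ$ that belong to no $D_t$ with $t$ marked and incomparable with $s$. It is a relatively closed upset of $X^\circ$, and it contains $N_t$ whenever $s\leq t$. Let $U'_s$ be the union of the sets $U_{s'}$ with $s'\neq s$ and $|s'|=|s|$. Every point of $X^\circ$ lies in some $D_t$ with $|t|\geq|s|$, so $U_s\cap U'_s=\emptyset$. Condition (\ref{eq:splitting}) holds for this pair when $nd\geq|s|$. Let $\Sigma$ consist of the splittings $\pr{U_s,U'_s}$ and their reversals.

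Let $f,g\colon Z\to X$ be distinct and synchronous. By symmetry, suppose that $f(z)\in D_s$ and $g(z)\notin D_s$, where $|s|=nd$. Raise $z$ so that $f(z)\in N_s$. Then $g(z)\in T_n\sm D_s$, so we can raise $z$ again until $g(z)\in N_{s'}$, for some $s'\neq s$ of length $nd$. Now $f(z)$ is still in $T_n$, and is above a point of $U_s$. Thus $f(z)\in U_s$ and $g(z)\in U'_s$.

\smallskip
\emph{Occurrences.} Fix $n$. For $x\in T_{n+1}$, let $v(x)$ be the non-empty set of words $t$ of length $(n+1)d$ with $x\in D_t$. For words $w$ with $nd<|w|\leq(n+1)d$, put
\[
O_w=\{x\in T_{n+1}:\text{every member of $v(x)$ extends $w$}\}.
\]
This is a clopen upset of $T_{n+1}$. It is disjoint from $T_n$, because, for $x\in T_n$, the set $v(x)$ contains all extensions of length $(n+1)d$ of some word of length $nd$. Let $E_w=O_w$ if $|w|=(n+1)d$, and otherwise let
\[
E_w=O_w\cap\dn E_{w0}\cap\dn E_{w1}.
\]
By downward induction, $N_w\subseteq E_w$ and, for $x\in E_w$, the set $v(x)$ consists of exactly the extensions of $w$ of length $(n+1)d$. So $E_w$ reaches $E_{w'}$ if $w\leq w'$, and avoids it otherwise.

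For each word $s$ of length $nd+1$, put $w_i=s0^i$ ($i<h$), $a=w_{h-1}0$ and $b=w_{h-1}1$. Note that $|a|=|b|=(n+1)d-1$. Let $C_s=O_s\cap\dn(E_a\cup E_b)$. Define $\pi\colon C_s\to Y_h$ as follows. The points that see $E_a$ but not $E_b$ go to one leaf, and those that see $E_b$ but not $E_a$ go to the other. A point that sees both goes to $c_i$, where $i$ is least such that the point sees $E_{w_i}$; it goes to $c_{h-1}$ if there is no such $i$. This map is continuous and isotone. It sends $E_{w_i}$ to $c_i$, and $E_a,E_b$ to the two leaves, so it is a p-morphism.

The sets $O_s$ are disjoint upsets of $T_{n+1}$. Hence $C=\bigcup_sC_s$ is convex, and the maps combine into a p-morphism on $C$. Every point of $T_n$ sees some $N_s\subseteq E_s$, which gives (O1). Every point of $C_s$ sees $E_{a0}$ or $E_{b0}$. On these sets $|v(x)|=1$, whereas $|v(x)|\geq 2$ on $\dn C$. This gives (O2).
\end{proof}

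Let $u$ be a leaf of a tree $F$, with exactly $k\geq 1$ points strictly below it. A \emph{graft at height} $k$ replaces $u$ by two points, comparable or not, each having the same strict lower bounds in $F$ as $u$.

\begin{lemma}\label{lem:graft}
Let $\cl{V}$ have the chain ES property, and let $F'$ result from $F$ by a graft at height $k<h$. Suppose that, in some expansive timed $\cl{V}$--space, there are infinitely many $n$ at which both $F$ and $Y_h$ occur. Then the same is true with $F'$ in place of $F$.
\end{lemma}

\begin{proof}
Let $X$ be the given space, and let $\Sigma$ witness its expansiveness. We may assume that $\Sigma\neq\emptyset$, as $\pr{X^\circ,\emptyset}$ is a splitting. By Lemma~\ref{lem:occurs}, applied to $Y_h$, the algebra $X^*$ is not a chain.

Let $y_0<\dots<y_k=u$ be the branch of $F$ ending at the leaf to be replaced. Let $G$ be whichever of $Y_k,Y'_k$ matches the graft. Put $G_i=\{c_i\}$ for $i<k$, and let $G_k$ consist of the remaining two points of $G$. We may take the universe of $F'$ to be the disjoint union of $F\sm\{u\}$ and $G_k$.

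Choose pairwise disjoint infinite sets $I_\sigma\subseteq\omega$ ($\sigma\in\Sigma$) such that, for $n\in I_\sigma$, both $F$ and $Y_h$ occur at $n$, and $\sigma$ satisfies (\ref{eq:splitting}).

\smallskip
\emph{Refining the clock.} Let $\sigma=\pr{U,U'}$ and $n\in I_\sigma$. Fix occurrences $\pi\colon C\to G$ and $\pi'\colon C'\to F$ at $n$. By (E1), there are disjoint clopen upsets $W,W'$ of $T_{n+1}$ containing $U\cap T_{n+1}$ and $U'\cap T_{n+1}$, respectively. For $i\leq k$, define
\[
P_i=\bigl(W\cap\pi^{-1}[G_i]\bigr)\cup\bigl(W'\cap\pi'^{-1}[\{y_i\}]\bigr)\quad\text{and}\quad A_i=\dn P_i.
\]
Because $W$ and $W'$ are disjoint upsets of $T_{n+1}$, we have
\begin{align}
&A_k\cap W\subseteq\dn C\quad\text{and}\quad A_k\cap W'\subseteq\dn C';\label{eq:A1}\\
&\text{for $x\in W\cap C$: \ $x\in A_i$ iff $\pi(x)\in G_0\cup\dots\cup G_i$;}\label{eq:A2}\\
&\text{for $x\in W'\cap C'$: \ $x\in A_i$ iff $\pi'(x)\leq y_i$.}\label{eq:A3}
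\end{align}
We claim that
\begin{equation}\label{eq:refine}
T_n\ll A_0\ll\dots\ll A_k\ll T_{n+1}.
\end{equation}
By (\ref{eq:splitting}), each point of $T_n$ sees $T_n\cap(W\cup W')$. By (O1), it therefore sees $P_0$, which is disjoint from $T_n$. For $i<k$, the set $P_i$ reaches $P_{i+1}$, which is disjoint from $A_i$, by (\ref{eq:A2}) and (\ref{eq:A3}). Lastly, by (O2), each point of $P_k$ sees $W\sm\dn C$ or $W'\sm\dn C'$. These sets lie in $T_{n+1}\sm A_k$, by (\ref{eq:A1}). This proves (\ref{eq:refine}).

Insert these sets into the clock, for all $\sigma$ and all $n\in I_\sigma$. Apply Lemma~\ref{lem:clock} to the refined clock, obtaining $f,g\colon Z_0\to X$. By expansiveness, there exist $z_0\in Z_0$ and $\sigma=\pr{U,U'}\in\Sigma$ with $f(z_0)\in U$ and $g(z_0)\in U'$. Fix this $\sigma$, let $Z=\up z_0$, and restrict $f$ and $g$ to $Z$.

\smallskip
\emph{The new timed space.} By (E3), $Z$ is a $\cl{V}$--space, and $Z^*$ is generated by the inverse images of the members of $X^*$ under $f$ and $g$. The sets
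\[
T'_n=f^{-1}[T_n]=g^{-1}[T_n]
\]
form a clock on $Z$. Each generator of $Z^*$, and hence each element, lies in some $T'_n$. So $Z$ is a timed space.

Inverse images under $f$ or $g$ of splittings of $X$ are splittings of $Z$. Suppose that $f',g'$ are distinct synchronous morphisms from a space to $Z$. They differ on a generator of $Z^*$, so $ff'\neq fg'$ or $gf'\neq gg'$. Both pairs of composites are synchronous for the original clock of $X$. The inverse images of the members of $\Sigma$ therefore witness that $Z$ is expansive.

Occurrences can also be pulled back along $f$, so $Y_h$ occurs in $Z$ at every $n\in I_\sigma$. It remains to show that $F'$ does too.

\smallskip
\emph{The new occurrences.} Fix $n\in I_\sigma$, with the notation used above. As $z_0$ is the least point of $Z$,
\[
f[T'_{n+1}]\subseteq W\quad\text{and}\quad g[T'_{n+1}]\subseteq W'.
\]
Since $C$ is convex, $\dn C\sm C$ is a small downset. Consequently,
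\[
H=\{z\in Z: g(z)\in C'\text{ and }f(z)\notin\dn C\sm C\}
\]
is a clopen upset of $g^{-1}[C']$. It is thus a convex small subset of $T'_{n+1}\sm T'_n$, and it inherits (O2) from $C'$.

Suppose that $z\in H$ and $\pi'g(z)=y_i$. Then $g(z)\in A_k$, so $f(z)\in A_k\cap W\subseteq\dn C$, whence $f(z)\in C$. By synchrony, (\ref{eq:A2}) and (\ref{eq:A3}), we get $\pi f(z)\in G_i$. We may therefore define a continuous isotone map $\chi\colon H\to F'$ by
\[
\chi(z)=\begin{cases}\pi f(z)&\text{if }\pi'g(z)=u,\\ \pi'g(z)&\text{otherwise.}\end{cases}
\]

To see that $\chi$ is a p-morphism, let $z\in H$ and $\chi(z)\leq y\in F'$. If $y\notin G_k$, then $\pi'g(z)\leq y$, and we can raise $z$ within $g^{-1}[C']$ so that $\pi'g(z)=y$. The new point lies in $H$, and $\chi$ sends it to $y$.

If $y\in G_k$, then $\pi'g(z)\leq u$. So $f(z)\in C$ and $\pi f(z)\leq y$. Choose $z'\geq z$ with $f(z')\in C$ and $\pi f(z')=y$. Then $f(z')$, and hence $g(z')$, belongs to $A_k\sm A_{k-1}$. By (\ref{eq:A1}), $g(z')\in\dn C'$. As $g(z')\geq g(z)\in C'$, convexity gives $g(z')\in C'$, and then (\ref{eq:A3}) gives $\pi'g(z')=u$. Thus $z'\in H$ and $\chi(z')=y$.

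For (O1), let $z\in T'_n$. Raise $z$ so that $f(z)\in C$ and $\pi f(z)=c_0$. Then $g(z)\in A_0\cap W'$, so we can raise $z$ again until $g(z)\in C'$ and $\pi'g(z)=y_0$. The point $f(z)$ remains outside the downset $\dn C\sm C$. Hence $z\in H$, and $\chi(z)=y_0$, because $k\geq 1$.
\end{proof}

\begin{theorem}\label{thm:graft}
An arboreal variety with the chain ES property contains all Brouwerian algebras.
\end{theorem}

\begin{proof}
Every tree $F$ with at least two points arises from the two-element chain by finitely many grafts. Indeed, if $|F|>2$, take a leaf of maximum height. If another point covers its parent, that point is also a leaf, and we identify the two. Otherwise, we identify the leaf with its parent, which is not the root. Either operation undoes a graft.

Choose $h>|F|$. By Lemma~\ref{lem:seed}, $Y_h$ occurs at every $n$ in some expansive timed $\cl{V}$--space, and so does its p-morphic image, the two-element chain. Repeated use of Lemma~\ref{lem:graft} gives a timed $\cl{V}$--space in which $F$ occurs at infinitely many $n$. Then $\Up(F)\in\cl{V}$, by Lemma~\ref{lem:occurs}. These algebras generate the variety of all Brouwerian algebras.
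\end{proof}

\section{ES Properties}\label{sec:ES}

\begin{theorem}\label{thm:main}
Let $\cl{V}$ be a proper variety of Brouwerian algebras satisfying either of the following conditions.
\begin{enumerate}
\item\label{main1} $\Up(F)\in\cl{V}$ for every finite poset $F$ of width at most $3$ and branching at most $2$.
\item\label{main2} Every implicational identity of $\cl{V}$ holds in all Brouwerian algebras.
\end{enumerate}
Then $\cl{V}$ lacks the ES property. In fact, some countable member of $\cl{V}$ has a proper $\cl{V}$--epic subalgebra isomorphic to $\Om$.
\end{theorem}

\begin{proof}
Otherwise, $\cl{V}$ has the chain ES property. It is arboreal, by Theorem~\ref{thm:weaves} in case~(\ref{main1}), and by Section~\ref{sec:binary} in case~(\ref{main2}). As $\cl{V}$ is proper, this contradicts Theorem~\ref{thm:graft}.
\end{proof}

For a Brouwerian algebra $\alg{B}$, let $\alg{B}_\bot$ be the Heyting algebra obtained by adding a new least element. These algebras generate the variety $\cl{KC}$ of Heyting algebras satisfying $\neg x\vee\neg\neg x\approx 1$ (see \cite{Jan68,CZ97}). We call a variety of Heyting algebras \emph{arboreal} if, as before, it satisfies no identity $\theta^m\approx 1$.

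\begin{theorem}\label{thm:heyting}
Let $\cl{K}$ be a variety of Heyting algebras with the ES property. Suppose that $\cl{K}$ contains $\Up(F)$ for every narrow poset $F$ with a greatest element, or that $\cl{K}$ is arboreal. Then $\cl{KC}\subseteq\cl{K}$.
\end{theorem}

\begin{proof}
In either case $\cl{K}$ is non-trivial. Let $\cl{V}=\{\alg{B}:\alg{B}_\bot\in\cl{K}\}$. This class is closed under subalgebras and homomorphic images. It is also closed under products, as $(\prod_i\alg{B}_i)_\bot$ embeds into $\prod_i(\alg{B}_i)_\bot$ for non-empty index sets. So $\cl{V}$ is a variety. For $\alg{H}\in\cl{K}$, the \emph{dense} elements (those $a$ with $\neg a=0$) form a Brouwerian algebra $\alg{H}^d$. It belongs to $\cl{V}$, because $(\alg{H}^d)_\bot$ embeds into $\alg{H}$ when $\alg{H}$ is non-trivial.

Let $\alg{A}$ be a $\cl{V}$--epic subalgebra of $\alg{B}\in\cl{V}$. Every homomorphism from $\alg{B}_\bot$ to some $\alg{H}\in\cl{K}$ sends $\alg{B}$ into $\alg{H}^d$, so $\alg{A}_\bot$ is $\cl{K}$--epic in $\alg{B}_\bot$. Thus $\cl{V}$ has the ES property.

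Adding a greatest element to a narrow poset $F$ leaves it narrow, and the upsets of the new poset form a copy of $\Up(F)_\bot$. Under the first hypothesis, therefore, $\cl{V}$ is arboreal, by Theorem~\ref{thm:weaves}.

Under the second, let $\alg{H}\in\cl{K}$ refute $\theta^{m+1}\approx 1$. Identify its Brouwerian reduct with $X^*$, so that $0=X^\circ$, and take an $(m+1)$--system in $X$. For $|s|\leq m$, the set $D_s$ reaches $D_{s0}\sm D_s$. So $\dn(X^\circ\sm D_s)=X^\circ$, i.e., $D_s$ is dense. By the proof of Lemma~\ref{lem:theta}, these elements refute $\theta^m\approx 1$ in $\alg{H}^d$. Again, $\cl{V}$ is arboreal.

By Theorem~\ref{thm:graft}, $\cl{K}$ contains every $\alg{B}_\bot$, and hence it contains $\cl{KC}$.
\end{proof}

\begin{remark}\label{rem:width two}
For $n\geq 3$, the failure of the ES property in the variety of all Heyting algebras of width at most $n$ \cite{MW20} is a special case of Theorem~\ref{thm:heyting}. Width $3$ cannot be replaced by width $1$ in Theorems~\ref{thm:main} and \ref{thm:heyting}, since varieties generated by chains have the ES property \cite{BMR17}. We do not know whether it can be replaced by width $2$. The present proof needs three strands for the cycle in (W3).
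\end{remark}

In Theorem~\ref{thm:heyting}, we cannot conclude that $\cl{K}$ contains all Heyting algebras. Let $\cl{KP}$ be the variety of Heyting algebras that validate the Kreisel--Putnam axiom
\[
(\neg p\to(q\vee r))\to((\neg p\to q)\vee(\neg p\to r)).
\]
The next proof adapts the usual fibre product construction of amalgams (see \cite{Mak77,GM05}).

\begin{theorem}\label{thm:KP}
The variety $\cl{KP}$ has the ES property. So does every variety $\cl{K}$ axiomatized, relative to $\cl{KP}$ or to all Heyting algebras, by identities of the form $\varphi(\neg x_1,\dots,\neg x_n)\approx 1$.
\end{theorem}

\begin{proof}
Let $\alg{A}$ be a proper subalgebra of $\alg{B}\in\cl{K}$. The \emph{regular} elements $\neg b$ of a Heyting algebra form a Boolean algebra, onto which $\neg\neg$ is a homomorphism. Suppose first that some regular element of $\alg{B}$ is not in $A$. Then two distinct homomorphisms from the Boolean algebra of regular elements of $\alg{B}$ to the two-element algebra agree on the regular elements of $\alg{A}$. Composing them with $\neg\neg$, we see that $\alg{A}$ is not $\cl{K}$--epic.

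Now suppose that $A$ contains all regular elements of $\alg{B}$. Let $Z$ be the set of pairs $\pr{x,x'}$ of proper prime filters of $\alg{B}$ with $x\cap A=x'\cap A$, ordered coordinatewise. By Esakia duality, $x\mapsto x\cap A$ is a p-morphism that is not injective. The two projections from $Z$ are therefore distinct p-morphisms. They induce distinct homomorphisms $f,g\colon\alg{B}\to\Up(Z)$ that agree on $A$. It suffices to show that the algebra $\alg{C}$ generated by $f[B]\cup g[B]$ belongs to $\cl{K}$.

Applying $\neg\neg$ to the generators, we find that each regular element of $\alg{C}$ is $f(e)$ for some regular $e\in A$. So $\alg{C}$ satisfies all identities of $\alg{B}$ of the displayed form.

Finally, let $\alg{B}\in\cl{KP}$. If $e$ is regular and $x$ is a prime filter with $\neg e\notin x$, then the Kreisel--Putnam axiom shows that the proper filter $\{b:e\to b\in x\}$, generated by $x\cup\{e\}$, is prime. Its intersection with $A$ depends only on $x\cap A$. For every $z\in Z$, therefore, the set $\up z\cap f(e)$ is empty or has a least element. If it is covered by two upsets, it is contained in one of them. This says that $\alg{C}\in\cl{KP}$.
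\end{proof}

\section{Beth Definability Properties}\label{sec:beth}

Let $\mathbf{L}$ be a positive or intermediate logic over a denumerable set of variables, with consequence relation $\vdash$. Consider disjoint sets $V_0\neq\emptyset$ and $V_1$ of variables, leaving infinitely many unused, and a set $\Gamma$ of formulas over $V_0\cup V_1$. We say that $\Gamma$ \emph{defines $V_1$ implicitly} if
\[
\Gamma\cup h[\Gamma]\vdash z\leftrightarrow h(z)
\]
for all $z\in V_1$ and all substitutions $h$ that fix each member of $V_0$. The logic has the \emph{infinite Beth property} if, whenever this happens, each $z\in V_1$ satisfies $\Gamma\vdash z\leftrightarrow\varphi_z$ for some formula $\varphi_z$ over $V_0$. By \cite[Cor.~7.8]{MRW20}, which builds on \cite{BH06}, this is equivalent to the ES property for the variety of Brouwerian or Heyting algebras corresponding to $\mathbf{L}$.

For intermediate logics, the next lemma follows from the theorem of Minari and Zakharyaschev that the disjunction property excludes new disjunction-free theorems; see \cite{Zak87,Zak94}. We give a short proof that also covers positive logics.

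\begin{lemma}\label{lem:DP}
If a consistent positive or intermediate logic $\mathbf{L}$ has the disjunction property, then its variety is arboreal.
\end{lemma}

\begin{proof}
The formula $\theta^0$ is equivalent to a variable, so it is not a theorem. Suppose that $\theta^m$ is not a theorem. Let $p,q$ be fresh variables, and let $\theta^m[q]$ result from substituting $v_s\vee q$ for each $v_s$. Then $p\to\theta^m[q]$ is not a theorem, because substituting $1$ for $p$ and $\bigwedge_sv_s$ for $q$ yields an equivalent of $\theta^m$. By the disjunction property,
\[
(p\to\theta^m[q])\vee(q\to\theta^m[p])
\]
fails at some point $x$, in the space of an algebra of $\mathbf{L}$. The proof of Lemma~\ref{lem:theta} gives two copies of $2^{\leq m}$ above $x$. Throughout the first, $p$ holds and $q$ fails; throughout the second, the reverse is true. No point of one copy is comparable with a point of the other. Together with $x$, they form a copy of $2^{\leq m+1}$, so $\theta^{m+1}$ is not a theorem.
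\end{proof}

\begin{theorem}\label{thm:positive}
The following conditions on a consistent positive logic $\mathbf{L}$ are equivalent.
\begin{enumerate}
\item\label{pos1} $\mathbf{L}$ is positive intuitionistic logic.
\item\label{pos2} $\mathbf{L}$ has the infinite Beth property and the disjunction property.
\item\label{pos3} $\mathbf{L}$ has the infinite Beth property, and its implicational theorems are intuitionistically valid.
\item\label{pos4} $\mathbf{L}$ has the infinite Beth property, and its theorems are valid in all finite frames of width at most $3$ and branching at most $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
The variety of all Brouwerian algebras is known to have the ES property (see \cite{Mak03,BMR17}), so (\ref{pos1}) implies the other conditions. The implication (\ref{pos2})\,$\Rig$\,(\ref{pos1}) follows from Lemma~\ref{lem:DP} and Theorem~\ref{thm:graft}. Both (\ref{pos3})\,$\Rig$\,(\ref{pos1}) and (\ref{pos4})\,$\Rig$\,(\ref{pos1}) follow from Theorem~\ref{thm:main}.
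\end{proof}

\begin{theorem}\label{thm:intermediate}
Let $\mathbf{L}$ be an intermediate logic with the infinite Beth property. Suppose that $\mathbf{L}$ has the disjunction property, or that its implicational theorems are intuitionistically valid, or that its theorems are valid in all narrow frames with a greatest element. Then $\mathbf{L}\subseteq\mathbf{KC}$. In particular, every positive theorem of $\mathbf{L}$ is intuitionistically valid.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:DP} and Theorem~\ref{thm:heyting}. For the last claim, note that a positive formula refuted in a Brouwerian algebra $\alg{B}$ is refuted in $\alg{B}_\bot\in\cl{KC}$.
\end{proof}

\begin{corollary}\label{cor:GdJ}
Apart from intuitionistic logic, no intermediate logic with the disjunction property and a positive axiomatization has the infinite Beth property. In particular, the property fails in each of the Gabbay--de Jongh logics of bounded branching \cite{GdJ74}.
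\end{corollary}

By Kreisel's theorem, all of the logics excluded by these results still have the \emph{finite} Beth property. On the other hand, the Kreisel--Putnam logic has both the disjunction property \cite{KP57} and the infinite Beth property (Theorem~\ref{thm:KP}). The restriction to positive logics in Theorem~\ref{thm:positive} is therefore necessary.

\end{document}
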